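# Canonical bases for Springer fibers from Soergel bimodules and linear Koszul duality

Claude

*Autonomous unpublished manuscript*

**Contents.** 0. Introduction. 1. Braid group action and Lusztig's conjectures: statements and preliminaries. 2. Construction of the tilting bundle. 3. Applications to canonical bases and modular representations. 4. A grading with property (★). Appendix A. Oppositions and cohomology of Springer fibers.

## 0. Introduction

**Abstract.** Bezrukavnikov and Mirković proved Lusztig's conjectures on canonical bases in the equivariant K-theory of Springer fibers, and on their relation to representations of semisimple Lie algebras in large characteristic. We give a shorter proof of the same theorem, which uses no constructible sheaves on the affine flag variety. The required grading is obtained from the decomposition of Bott–Samelson bimodules, by linear Koszul duality and an adjunction on the Slodowy slice.

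Let $e$ be a nilpotent element of a semisimple Lie algebra $\mathfrak g$. Lusztig [L] proposed an axiomatic description of a basis in the equivariant K-group of the Springer fiber $\mathcal B_e$, and of a dual basis for the resolved Slodowy slice. He also predicted that the Gram matrix of the second basis gives the Cartan matrix of a regular block of modular representations with $p$-character $e$. These are Conjectures 5.12, 5.16 and the modular part of 17.2 in [L]. They were proved in [BM, §6.1], the last one for large $p$, and are restated as Theorem 1.3 below.

In [BM] the bases consist of simple and projective modules over the endomorphism algebra of a tilting bundle. The hard part is to show that this algebra has a positive grading on every slice. This is done through the equivalence of [AB] with perverse sheaves on the affine flag variety of the dual group. The argument also needs purity of Frobenius, its comparison with the grading [B], perverse coherent sheaves, the relation between cells and nilpotent orbits, and Gabber's theorem on the monodromy filtration. The recent extensions [P], [DK] also pass through equivalences with constructible sheaves.

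The present proof uses none of these. It works with two functors attached to each affine simple reflection $s$: a functor $R_s$ on the Grothendieck resolution and a functor $C_s$ on the Springer resolution. There are three steps.

1. Restriction to the Kostant slice shows that products of the $R_s$ decompose like Bott–Samelson bimodules.
2. Linear Koszul duality exchanges $R_s$ and $C_s$. This produces objects $I_x$ on the Springer resolution, whose shifted direct sums form a class stable under all $C_s$.
3. The $I_x$ supported on the orbit closure of $e$ restrict to semisimple modules on the slice. Since $C_s$ is self-adjoint, Ext groups between them are summands of global sections of other such objects. Self-duality determines the degrees of these sections.

The outside inputs for the grading are Soergel's conjecture [EW] and linear Koszul duality [MR]. Neither is a statement about individual nilpotent orbits or slices.

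Several ideas are borrowed. The tilting bundle is that of [BM], and Section 3 follows their reduction of the conjectures to a grading property. Our construction of the bundle is close to [D] and [MaR], which also relate it to Soergel bimodules through the Kostant slice. For kernels see [BR2], and for the description of morphisms in 4.1 see [A]. The standard objects and the t-structure in 4.3 come from [B]. Koszul duality between the two families of functors appears in [R2], and normalization by self-duality appears in [O]. The possibility of using [K] in the Appendix is pointed out in [BM]. What appears to be new is the use of step 2 to obtain the $I_x$, and the argument of step 3. No result of [BM] is assumed.

Section 1 states the theorem. Section 2 constructs the tilting bundle and formulates the grading property (★). Section 3 deduces the theorem from (★), and Section 4, which is independent of Section 3, proves (★). The Appendix computes Lusztig's involution at $v=1$.

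### 0.1. Notation and conventions

As in [L], $G$ is semisimple and simply connected. The reductive case follows: a central torus only enlarges the character lattices, and a finite central quotient selects the basis elements on which the kernel acts trivially. The base field is $\mathbb C$ except in 3.3.

We identify $\mathfrak g$ with $\mathfrak g^*$. Let $\mathcal B$ be the flag variety, $\mathfrak h$ the abstract Cartan algebra, $W$ the Weyl group and $Q$ the root lattice. Let $\tilde{\mathfrak g}$ and $\tilde{\mathcal N}$ be the Grothendieck and Springer resolutions. The bundle $\mathcal O(\lambda)$ is ample for regular dominant $\lambda$.

The simple reflections of $W$ and of $W_a=W\ltimes Q$ form sets $I\subset I_a$. Translations $\tau_\lambda$ satisfy
$$\ell(w\tau_\lambda)=\ell(w)+\ell(\tau_\lambda)\qquad(w\in W,\ \lambda\text{ dominant}).$$
The extended affine braid group $\mathbb B$ contains the lifts $T_x$ and the elements $\theta_\lambda$, with $\theta_\lambda=T_{\tau_\lambda}$ for dominant $\lambda$. We write $x\mapsto x^*$ for the automorphism induced by $-w_0$.

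The group $\mathfrak G=G\times\mathbb G_m$ acts on $\mathfrak g$ by $(g,z)y=z^{-2}\mathrm{Ad}(g)y$, so linear functions have degree 2. The shift $\langle1\rangle$ raises degrees by one and acts on K-groups by $v$. Put $\{1\}=[1]\langle1\rangle$. A complex of graded vector spaces is *pure* if it is a sum of copies of the $\mathbb C\{n\}$, that is, if $H^k$ lies in degree $-k$.

Functors on sheaves are derived, $\mathrm{RHom}$ includes morphisms of all degrees, and $D=R\mathcal Hom(-,\mathcal O)$. "Filtered by" means "an iterated extension of". Supports are taken in $\mathfrak g$ unless stated otherwise.

## 1. Braid group action and Lusztig's conjectures: statements and preliminaries

### 1.1. Functors attached to simple reflections

Let $t\in I$ correspond to the simple root $\alpha$. Let $\mathcal P_t$ be the variety of minimal parabolics of type $t$, with Grothendieck space $\tilde{\mathfrak g}_t$. Let $Y_t\subset\tilde{\mathcal N}\times\tilde{\mathcal N}$ be the pull-back of $T^*\mathcal P_t$ to $\mathcal B\times_{\mathcal P_t}\mathcal B$. The kernels
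$$\Xi_t=\mathcal O_{\tilde{\mathfrak g}\times_{\tilde{\mathfrak g}_t}\tilde{\mathfrak g}}\langle-1\rangle,\qquad \Theta_t=\mathcal O_{Y_t}(-\rho,\rho-\alpha)\langle-1\rangle$$
define functors $R_t$ on $\tilde{\mathfrak g}$ and $C_t$ on $\tilde{\mathcal N}$.

We recall the following from [R1], [BR]. The group $\mathbb B$ acts weakly on the equivariant derived categories of $\tilde{\mathfrak g}$ and $\tilde{\mathcal N}$, by kernels on their fiber squares over $\mathfrak g$. The element $\theta_\lambda$ tensors with $\mathcal O(\lambda)$. The kernel of $T_t$ is the structure sheaf of the closure of the graph of $t$ (restricted, in the case of $\tilde{\mathcal N}$), shifted by $\langle-1\rangle$. The actions are defined over $\mathbb Z[1/6]$. They commute with pull-back and push-forward for $\tilde{\mathcal N}\subset\tilde{\mathfrak g}$ and for Slodowy slices. There are triangles of kernels
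$$\mathrm{id}\langle1\rangle\to R_t\to T_t,\qquad T_t^{-1}\to R_t\to\mathrm{id}\langle-1\rangle,\tag{1}$$
$$\mathrm{id}\{-1\}\to C_t\to T_t,\qquad T_t^{-1}\to C_t\to\mathrm{id}\{1\},\tag{2}$$
and $T_t\mathcal O\cong\mathcal O\langle-1\rangle$.

These kernels are symmetric, and both varieties have trivial canonical bundle. Grothendieck duality therefore shows that $R_t$ and $C_t$ are self-adjoint and commute with $D$, and that $DT_tD\cong T_t^{-1}$.

For $s\in I_a\setminus I$, the element $T_s$ is conjugate in $\mathbb B$ to some $T_t$ with $t\in I$. Indeed, either $s$ is joined to such a $t$ by a simple edge and the braid relation applies, or a length zero element exchanges $s$ and $t$. Fix $b$ with $T_s=bT_tb^{-1}$, and define $\Xi_s,R_s,C_s$ by conjugating with $b$. Then (1), (2) and self-adjointness hold for all $s\in I_a$. For a word $\underline s$ in $I_a$, we write $\Xi_{\underline s},R_{\underline s},C_{\underline s}$ for the products.

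### 1.2. Slodowy slices and Lusztig's involutions

Fix an $\mathfrak{sl}_2$-triple $(e,h,f)$. Let $\phi$ be the cocharacter given by $h$, and let $C$ be a maximal torus of the centralizer of the triple. Map $\tilde C=C\times\mathbb G_m$ to $\mathfrak G$ by $(c,z)\mapsto(c\phi(z),z)$. This group preserves $S=e+\mathfrak z(f)$, and functions on $S$ are positively graded.

Put $\tilde S=S\times_{\mathfrak g}\tilde{\mathfrak g}$, $\tilde S'=S\times_{\mathfrak g}\tilde{\mathcal N}$ and $d=\dim\mathcal B_e$. The variety $\tilde S'$ is smooth of dimension $2d$, with canonical bundle $\mathcal O\langle2d\rangle$. If $F$ or $F'$ is supported on $\mathcal B_e$, then
$$\mathrm{RHom}_{\tilde S'}(F,F')^*\cong\mathrm{RHom}_{\tilde S'}(F',F)\{2d\}.\tag{3}$$

On all our varieties, $\mathbb D=T_{w_0}D\langle\dim\mathcal B\rangle$ is an anti-involution fixing $\mathcal O$.

Lusztig defines an operator $\Upsilon=\sum_j a_j\gamma_j^*$ with $a_j\in\mathbb Q$ and $\sum a_j=1$ [L, 5.2–5.7]. Here $\gamma_j(y,\mathfrak b)=(-g_jy,g_j\mathfrak b)$, where $g_j$ is an automorphism of $G$ in the outer class of the Chevalley involution. It inverts $C$ and sends $(e,h,f)$ to $(-e,h,-f)$. The operator $\Upsilon\mathbb D$ is an involution. The only other property we need is the one that governs Lusztig's choice. Let $\mathfrak l$ be the centralizer of $C$, in which $e$ is distinguished.

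**(Υ)** The composite of $\sum a_jg_j^*$ with the Springer action of the longest element for $\mathfrak l$ acts by a sign on the top cohomology of the Springer fiber of $e$ in $\mathfrak l$.

Put $K_e=K^{\tilde C}(\mathcal B_e)$ and $K_S=K^{\tilde C}(\tilde S')$. Let $R_C$ be the representation ring of $C$. Write $\chi(F,F')$ for the character of $\mathrm{RHom}_{\tilde S'}(F,F')$, a rational function on $\tilde C$. Write $\vee$ for inversion on $\tilde C$. Lusztig's involutions and pairing are
$$\beta_e=v^{2d}\Upsilon\mathbb D\ \text{ on }K_e,\qquad\beta_S=v^{4d}\Upsilon\mathbb D\ \text{ on }K_S,\qquad(\xi\|\eta)=\chi(v^{2d}\Upsilon\mathbb D\eta,\ \xi).$$
We expand the pairing in $R_C((v^{-1}))$. Let $\partial$ take the coefficient of the trivial character of $C$. Put
$$\mathbf n=(1-v^{-2})^{-\dim\mathfrak h}\sum_i(-1)^i[\Lambda^i\mathfrak z(f)],$$
which is $\nabla_e$ in [L]. Finally, let $\mathbf B_e^\pm\subset K_e$ and $\mathbf B_S^\pm\subset K_S$ consist of the elements $\xi$ fixed by the respective involution and satisfying $\partial(\xi\|\xi)\in1+v^{-1}\mathbb Z[[v^{-1}]]$.

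We have used the normalization of [BM, §5.4]. Replacing $T_{w_0}$ by its inverse transports all these data by an automorphism fixing $[\mathcal O]$, so that convention is immaterial.

### 1.3. Theorem

**(1)** *There are $\mathbb Z[v^{\pm1}]$-bases $\{l_b\}$ of $K_e$ and $\{p_b\}$ of $K_S$, indexed by a set $\mathbf B$ and permuted by the characters of $C$, such that $\mathbf B_e^\pm=\{\pm l_b\}$ and $\mathbf B_S^\pm=\{\pm p_b\}$. They have the following properties.*

- *(a) $\partial(l_b\|l_{b'})\in\delta_{bb'}+v^{-1}\mathbb Z[v^{-1}]$ and $\partial(p_b\|p_{b'})\in\delta_{bb'}+v^{-1}\mathbb N[[v^{-1}]]$.*
- *(b) $\partial(l_b\|p_{b'})=\delta_{bb'}$.*
- *(c) The series $c_{bb'}=\partial(\mathbf n\,(p_b\|p_{b'}))$ is an even or odd polynomial in $\mathbb N[v^{-1}]$. In particular it lies in $\pm\mathbb N[(-v)^{-1}]$.*
- *(d) $v^{2d}[\mathcal O]$ is one of the $p_b$.*

*After forgetting $C$, their images are the signed bases defined by the same conditions in $\mathbb G_m$-equivariant K-theory, and they satisfy (a), (b), (d).*

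**(2)** *Let $\Bbbk$ be algebraically closed of sufficiently large characteristic $p$, and denote the counterparts of $e$ and $C$ over $\Bbbk$ by the same letters. Let $\mathfrak M$ be the category of finite-dimensional modules over the reduced enveloping algebra $U_e$, with a fixed regular generalized Harish-Chandra character and a compatible $C$-action whose differential is the action of $\mathrm{Lie}\,C$. Let $\nu\in X^*(C)$ act on $\mathfrak M$ by twisting with $p\nu$.*

*Then $\mathbf B$ is in $X^*(C)$-equivariant bijection with the simple objects of $\mathfrak M$. The Cartan matrix of $\mathfrak M$ has entries $c_{bb'}(1)=|c_{bb'}(-1)|$.*

## 2. Construction of the tilting bundle

### 2.1. Standard objects

Let $X\subset W_a$ be the set of shortest representatives of the cosets $xW$. On $\tilde{\mathfrak g}$ or $\tilde{\mathcal N}$, put
$$\nabla_x=T_x\mathcal O,\qquad\Delta_x=T_{x^{-1}}^{-1}\mathcal O\qquad(x\in X).$$
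For $s\in I_a$ and $x\in X$, exactly one of the following holds.

- (i) $x<sx\in X$. Then $T_s\nabla_x=\nabla_{sx}$ and $T_s^{-1}\Delta_x=\Delta_{sx}$.
- (ii) $x>sx\in X$. Then $T_s^{-1}\nabla_x=\nabla_{sx}$ and $T_s\Delta_x=\Delta_{sx}$.
- (iii) $sx=xt$ with $t\in I$. Then $T_s$ acts on $\nabla_x$ and $\Delta_x$ as $\langle-1\rangle$.

**2.1.1. Lemma.** *(a) $\mathbb D\nabla_x\cong\Delta_{x^*}$, $\gamma_j^*\nabla_x\cong\nabla_{x^*}$ and $\gamma_j^*\Delta_x\cong\Delta_{x^*}$.*

*(b) Up to a grading shift, $\nabla_x\cong T_w\mathcal O(\lambda)$ with $w\in W$ and $\lambda\in Q$ dominant, and $\lambda=0$ only for $x=1$. Likewise $\Delta_x\cong T_{w'}\mathcal O(\mu)$ with $w'\in W$ and $\mu\in Q$.*

*Proof.* Conjugation by $\mathbb D$ sends $T_t$ to $T_{t^*}^{-1}$ and $\theta_\lambda$ to $T_{w_0}\theta_\lambda^{-1}T_{w_0}^{-1}$. For dominant $\lambda$, the length formula gives $T_{w_0}T_{\tau_\lambda}=T_{\tau_{w_0\lambda}}T_{w_0}$. So this conjugation agrees on generators with the automorphism $T_x\mapsto(T_{(x^*)^{-1}})^{-1}$ of $\mathbb B$. Conjugation by $\gamma_j^*$ is $T_x\mapsto T_{x^*}$. This proves (a).

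The coset $xW$ contains some $w\tau_\lambda$ with $\lambda$ dominant, and $T_{w\tau_\lambda}=T_w\theta_\lambda$. This gives the formula for $\nabla_x$. Applying $\mathbb D$ gives $T_{w_0}T_{w^{-1}}^{-1}\mathcal O(-\lambda)=T_{w_0w}\mathcal O(-\lambda)$. ∎

### 2.2. Projective objects

Call an object on $\tilde{\mathfrak g}$ *bifiltered* if it is filtered by objects $\nabla_x\langle m\rangle$, and also by objects $\Delta_x\langle m\rangle$. By (1) and (i)–(iii), every $R_{\underline s}\mathcal O$ is bifiltered. By Lemma 2.1.1, the functors $\mathbb D$ and $\gamma_j^*$ preserve bifiltered objects.

**2.2.1. Lemma.** *Consider a t-structure on a $\mathbb B$-stable triangulated subcategory of $D^b\mathrm{Coh}(\tilde{\mathfrak g})$, over any field where the action is defined. Suppose that $R\Gamma$ is exact and all $T_s$ are right exact. Then $\mathrm{RHom}(P,-)$ is exact for every bifiltered $P$.*

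*Proof.* The functor $\mathrm{RHom}(\Delta_x,-)=R\Gamma\circ T_{x^{-1}}$ is right exact. The functor $\mathrm{RHom}(\nabla_x,-)=R\Gamma\circ T_x^{-1}$ is left exact. ∎

**2.2.2. Theorem.** *Some finite sum $\mathcal E$ of objects $R_{\underline s}\mathcal O$, including $\mathcal O$, is a tilting vector bundle. Thus $D^b\mathrm{Coh}(\tilde{\mathfrak g})\cong D^b(A\text{-mod})$, where $A=\mathrm{End}(\mathcal E)^{op}$. For the resulting t-structure, the $T_s$ are right exact and bifiltered objects are projective. The algebra $A$ is free over $\mathcal O(\mathfrak g)$.*

*Proof.* Let $\mathcal U$ consist of the objects filtered by the $\nabla_x\langle m\rangle[n]$ with $n\ge0$. It is stable under $R_s$. By (1) it is stable under $T_s$, and hence under $\theta_\lambda$ for dominant $\lambda\in Q$.

The Kawamata–Viehweg theorem gives $H^{>0}(\tilde{\mathfrak g},\mathcal O(\lambda))=0$ for dominant $\lambda$. Also $R\Gamma\circ T_w$ is a grading shift of $R\Gamma$ for $w\in W$. By Lemma 2.1.1(b), $H^{>0}$ vanishes on $\mathcal U$. Self-adjointness now gives
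$$\mathrm{Ext}^{>0}(P,\mathcal U)=0\qquad\text{for }P=R_{\underline s}\mathcal O\in\mathcal U.$$
In particular $P\otimes\mathcal O(\lambda)$ and $DP\otimes\mathcal O(\lambda)$ have no higher cohomology for dominant $\lambda\in Q$. By Serre's theorem, neither $P$ nor $DP$ has cohomology sheaves in positive degrees. Hence $P$ is a vector bundle.

Finitely many powers of an ample bundle generate the derived category. By (1), each of them lies in the triangulated category generated by finitely many $R_{\underline s}\mathcal O$. This gives $\mathcal E$, and the equivalence is [HV, Theorem 7.6].

We have $T_s\mathcal E\in\mathcal U\subset D^{\le0}$, so $T_s$ is right exact. Lemma 2.2.1 then shows that bifiltered objects are projective. Finally, Grothendieck duality for $\tilde{\mathfrak g}\to\mathfrak g$ identifies $\mathrm{RHom}_{\mathcal O(\mathfrak g)}(A,\mathcal O(\mathfrak g))$ with a grading shift of $A$. So $A$ is graded projective, hence free. ∎

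### 2.3. Restriction to slices

Put $A^0=A\otimes_{\mathcal O(\mathfrak h)}\mathbb C$. Subscripts $S$ and $e$ denote base change from $\mathfrak g$ to $S$ and to $e$.

The map $\tilde{\mathfrak g}\to\mathfrak h$ is flat and $G\times S\to\mathfrak g$ is smooth. So the derived endomorphisms of $\mathcal E$ on $\tilde{\mathcal N}$, $\tilde S$, $\tilde S'$ are derived base changes of $A$. They lie in degrees $\le0$, and also in degrees $\ge0$ as cohomology of a sheaf. Thus $\mathcal E$ remains tilting, with algebras $A^0$, $A_S$, $A_S^0$, and $A_S$ is free over $\mathcal O(\mathfrak h)$. The derived equivalences also hold equivariantly, since adjunction maps can be tested after forgetting equivariance.

We view complexes of sheaves as complexes of modules. The $T_s$ remain right exact, since push-forward to $\tilde{\mathfrak g}$ is exact and kills no nonzero object. The functors $\mathbb D$ and $\gamma_j^*$ preserve projectives. For $P$ projective and $M$ of finite length on $\tilde S'$, (3) gives
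$$\mathrm{RHom}(P,\mathbb DM\{2d\})\cong\mathrm{RHom}(\mathbb DP,M)^*.\tag{4}$$
So $\mathbb D\{2d\}$ is an exact anti-involution on modules of finite length.

The simple graded $A_S^0$-modules are the simple $A_e^0$-modules, equipped with a grading. The grading exists and is unique up to shift, because projective representations of tori lift to linear ones.

**2.3.1. Theorem (property (★)).** *One can choose a grading on each simple $A^0_e$-module so that the resulting modules, called normalized, satisfy:*

- *(★1) $\mathrm{RHom}_{\tilde S'}(L,L')$ is pure.*
- *(★2) $R\Gamma(L)$ lies in degree zero for both gradings.*
- *(★3) $\gamma_j^*\mathbb DL\{2d\}$ is normalized.*

The proof is in Section 4.

## 3. Applications to canonical bases and modular representations

Here we deduce Theorem 1.3 from (★).

### 3.1. The bases

Let $L_b$, $b\in\mathbf B$, be the simple $\tilde C$-equivariant $A_S^0$-modules whose grading is normalized. Let $P_b$ be their projective covers. Put
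$$l_b=[L_b],\qquad p_b=v^{2d}[P_b].$$
These are bases of $K_e$ and $K_S$, since $A^0_S$ has finite global dimension. By (★2), the simple quotient of the projective object $\mathcal O$ is normalized. This gives (d).

By (★3), $\gamma_j^*\mathbb D\{2d\}$ permutes the $L_b$. By (4), $\gamma_j^*\mathbb D$ permutes the $P_b$ in the same way. So $\beta_e$ and $\beta_S$ have the same matrix in our two bases, and its entries do not depend on $v$. At $v=1$ this matrix is the identity, by Proposition A.1. Hence $\beta_el_b=l_b$ and $\beta_Sp_b=p_b$. It follows that
$$(l_b\|l_{b'})=\chi(L_{b'},L_b),\qquad(l_b\|p_{b'})=\chi(P_{b'},L_b),\qquad(p_b\|p_{b'})=v^{2d}\chi(P_{b'},P_b).$$
With (★1), this gives (b) and the first half of (a).

Choose representatives for $\mathbf B/X^*(C)$, and write $[L_b]=\sum M_{bb'}[P_{b'}]$ over $R_C[v^{\pm1}]$. Then $M_{bb'}^\vee=\chi(L_b,L_{b'})$. By (★1), $M$ has entries in $R_C[v]$ and $M\equiv1\pmod v$. Its inverse has entries $[\mathrm{Hom}(P_{b'},P_b)]$, so this matrix lies in $1+v\,\mathrm{Mat}(R_C[[v]])$.

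In particular $K_e$ spans $K_S$ over the field of fractions. So the identity of characters given by (3) holds on all of $K_S$, and
$$(p_b\|p_{b'})=[\mathrm{Hom}(P_b,P_{b'})]^\vee.\tag{5}$$
This gives the second half of (a).

The usual argument identifies the signed bases. Let $\xi\ne0$ be fixed by the involution. Its coefficients in our basis are invariant under $v\mapsto v^{-1}$, so their highest degree $n$ is nonnegative. By (a), $\partial(\xi\|\xi)$ has degree $2n$, and its leading coefficient is the sum of the squares of the coefficients of $v^n$. If it lies in $1+v^{-1}\mathbb Z[[v^{-1}]]$, then $n=0$ and $\xi$ is a basis element up to sign. The same arguments apply after forgetting $C$.

### 3.2. The Cartan matrix

By lifting idempotents, lift $P_b$ to an equivariant projective $A_S$-module $\hat P_b$. Its fiber $Q_b$ at $e$ is the projective cover of $L_b$ over $A_e$. The space $\mathrm{Hom}(\hat P_b,\hat P_{b'})$ is free over $\mathcal O(S)$ and over $\mathcal O(\mathfrak h)$. Computing its character in both ways and using (5), we get
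$$\mathbf n\,(p_b\|p_{b'})=[\mathrm{Hom}_{A_e}(Q_b,Q_{b'})]^\vee.\tag{6}$$
The left side involves no positive powers of $v$, and the right side is a finite character. So $c_{bb'}\in\mathbb N[v^{-1}]$.

Distinguished nilpotents are even, so $\phi(-1)$ is central in the Levi subgroup $Z_G(C)$. The center of that subgroup is $Z(G)C$. Hence some element $(c,-1)\in\tilde C$ acts trivially on $\tilde S$. It acts by a scalar on each indecomposable $\hat P_b$. Therefore the $C$-invariants of $\mathrm{Hom}(\hat P_b,\hat P_{b'})$ occupy degrees of a single parity. This proves (c), and with it part (1) of the theorem.

### 3.3. Modular representations

The bundle $\mathcal E$ is defined over a localization of $\mathbb Z$. By generic flatness, for almost all $p$ its reduction $\mathcal E_\Bbbk$ is a bifiltered tilting bundle with algebra $A_\Bbbk$. The algebra $A_e$, its $C$-action, its radical and its splitting into indecomposable projectives are defined over a finitely generated subring of $\mathbb C$. So for almost all $p$, the simple equivariant $A_{\Bbbk,e}$-modules are indexed by $\mathbf B$. By (6), the Cartan matrix is $c_{bb'}(1)$. It remains to identify this category with $\mathfrak M$.

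Translation functors allow us to take the Harish-Chandra character to be $0$. We use the following facts from [BMR1], [BMR2] and [R1, §5], identifying varieties with their Frobenius twists.

- There is an equivalence $F\mapsto R\Gamma(\mathcal M\otimes F)$, linear over the $p$-center. It goes from complexes on $\tilde{\mathfrak g}_\Bbbk$ supported on $\mathcal B_e$ to the derived category of finite-dimensional $\mathfrak g_\Bbbk$-modules with generalized central character $(e,0)$.
- Under it, $R\Gamma$ becomes translation to $-\rho$ followed by a Morita equivalence. The functor $T_s$ becomes the cone of the adjunction map from the identity to an exact wall-crossing functor.
- The bundle $\mathcal M$ is the tensor product of a $G$-equivariant bimodule with a splitting module $\mathcal V$ for the completion of the enveloping algebra at $(e,-\rho)$, which is an Azumaya algebra.

By the second fact and Lemma 2.2.1, $\mathrm{RHom}(\mathcal E_\Bbbk,-)$ is exact for the t-structure coming from $\mathfrak g_\Bbbk$-modules. It is a derived equivalence, so it identifies the hearts. Restrict to modules killed by the ideal of $e$. We get a Morita equivalence between $A_{\Bbbk,e}$ and the summand $U_e^{\hat0}$ of $U_e$ with generalized character $0$. It is given by the bimodule
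$$N=R\Gamma(\mathcal M\otimes\mathcal E_\Bbbk\otimes_{\mathcal O(\mathfrak g)}\Bbbk_e).$$

The fiber of $\mathcal V$ at $e$ is the simple module over a matrix algebra with a $C$-action. It therefore carries a compatible $C$-action, and by the third fact so does $N$. Here $C$ acts on $A_{\Bbbk,e}$ through Frobenius.

There are now two actions of $\mathrm{Lie}\,C$ on $N$: the differential of the $C$-action, and the action through $U_e$. Their difference is a restricted, hence semisimple, representation commuting with both algebras. Since $U_e^{\hat0}$ is a block [BG], the difference is a character. We remove it by twisting $N$.

Then $N\otimes M$ belongs to $\mathfrak M$ exactly when $C$ acts on $M$ through Frobenius. This gives the required equivalence, and twisting by $\nu$ corresponds to twisting by $p\nu$. Part (2) follows. ∎

## 4. A grading with property (★)

### 4.1. Decomposition of the kernels

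Consider the Hecke algebra of $W_a$, with $(H_s+q)(H_s-q^{-1})=0$. Its Kazhdan–Lusztig basis consists of the bar-invariant elements $\underline H_x\in H_x+\sum_{y<x}q\mathbb Z[q]H_y$. For a word $\underline s=(s_1,\dots,s_n)$, write
$$\underline H_{s_1}\cdots\underline H_{s_n}=\sum_x m_{x,\underline s}(q)\,\underline H_x.$$

Let $\hat R$ be the symmetric algebra of the realization used in [EW], with scalars extended to $\mathbb C$. This realization is faithful, and its simple roots span the geometric representation of $W_a$. Put $B_{\underline s}=\hat R\otimes_{\hat R^{s_1}}\cdots\otimes_{\hat R^{s_n}}\hat R\langle-n\rangle$. Soergel's conjecture, proved in [EW], gives graded bimodules $B_x$ such that
$$B_{\underline s}\cong\bigoplus_xB_x^{\oplus m_{x,\underline s}},$$
where $q$ stands for the grading shift.

Put $\mathcal H=D^b\mathrm{Coh}^{\mathfrak G}(\tilde{\mathfrak g}\times_{\mathfrak g}\tilde{\mathfrak g})$.

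**4.1.1. Proposition.** *There are objects $\Xi_x\in\mathcal H$ with $\Xi_{\underline s}\cong\bigoplus_x\Xi_x^{\oplus m_{x,\underline s}}$, where $q$ stands for $\langle1\rangle$.*

*Proof.* Idempotents split in $\mathcal H$. So it suffices to extend $B_{\underline s}\mapsto\Xi_{\underline s}$ to a linear functor preserving the degrees of morphisms.

*Step 1: restriction to the regular locus.* The fiber square is a complete intersection in $\tilde{\mathfrak g}\times\tilde{\mathfrak g}$, and $A$ is flat over $\mathcal O(\mathfrak g)$. By the Künneth formula, $\mathcal E\boxtimes D\mathcal E$ is a tilting bundle on it. This identifies kernels with complexes of $A$-bimodules over $\mathcal O(\mathfrak g)$.

The kernel $\Xi_{\underline s}$ corresponds to $\mathrm{Hom}(\mathcal E,R_{\underline s}\mathcal E)$. This is a projective $A$-module, hence free over $\mathcal O(\mathfrak g)$. The complement of $\mathfrak g^{reg}$ has codimension at least two. So morphisms between the $\Xi_{\underline s}$ can be computed over $\mathfrak g^{reg}$.

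*Step 2: restriction to the Kostant slice.* Let $\Sigma$ be the Kostant slice. The map $G\times\Sigma\to\mathfrak g^{reg}$ is faithfully flat. So such a morphism is the same as a morphism over $\Sigma$ which commutes with the stabilizers at regular semisimple points.

Over $\Sigma$, kernels are bimodules over $R=\mathcal O(\mathfrak h)$, and convolution is tensor product. After the roots are inverted, an equivariant kernel splits according to the relative position of the two Borel subalgebras and the character of the stabilizer. The pieces are thus labelled by the extended affine Weyl group, and convolution multiplies labels.

An element of $\mathbb B$ gives an invertible bimodule, labelled by its image in that group. The kernel $\Xi_t$ gives $R\otimes_{R^t}R\langle-1\rangle$, with labels $1,t$. Conjugating, $\Xi_s$ gives $R\otimes_{R^s}R\langle-1\rangle$ with labels $1,s$, where $W_a$ acts on $R$ through $W$. Hence
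$$\Xi_{\underline s}|_\Sigma=R\otimes_{R^{s_1}}\cdots\otimes_{R^{s_n}}R\langle-n\rangle.$$
Its splitting is given by the map
$$f_0\otimes\dots\otimes f_n\longmapsto\big(f_0\,x_1(f_1)\cdots x_n(f_n)\big)_{\epsilon\in\{0,1\}^n},\qquad x_i=s_1^{\epsilon_1}\cdots s_i^{\epsilon_i},\tag{7}$$
and the component $\epsilon$ has label $x_n$. We conclude that morphisms $\Xi_{\underline s}\to\Xi_{\underline s'}$ are the left $R$-linear maps which preserve labels after the roots are inverted.

*Step 3: specialization.* Formula (7) also makes sense for $B_{\underline s}$. Use the left basis $1\otimes\alpha_{s_1}^{a_1}\otimes\dots\otimes\alpha_{s_n}^{a_n}$, $a_i\in\{0,1\}$. The entries of the matrix of (7) are products of real roots. By induction on $n$, so is its determinant, up to a nonzero scalar. Bimodule maps $B_{\underline s}\to B_{\underline s'}$ preserve labels, because the realization is faithful.

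The geometric representation of $W_a$ modulo its radical is $\mathfrak h^*$. Extend this projection to a graded homomorphism $\hat R\to R$. It sends real roots to nonzero multiples of roots. It also sends the matrix of (7) for $B_{\underline s}$ to that for $\Xi_{\underline s}|_\Sigma$. Hence it sends label-preserving matrices to label-preserving matrices. This is the required functor. ∎

### 4.2. Linear Koszul duality

Let $\mathcal H'$ be the equivariant coherent derived category of the derived fiber square of $\tilde{\mathcal N}$ over $\mathfrak g$. It acts on $D^b\mathrm{Coh}^{\mathfrak G}(\tilde{\mathcal N})$ by convolution. We use the main theorem of [MR], normalized by conjugation with a line bundle to match 1.1.

**Theorem** [MR]. *There is a triangulated anti-equivalence $\mathfrak K:\mathcal H\to\mathcal H'$, compatible with convolution, such that*
$$\mathfrak K(K\langle1\rangle)\cong\mathfrak K(K)\{1\},\qquad\mathfrak K(\theta_\lambda)\cong\theta_{-\lambda},\qquad\mathfrak K(\Xi_t)\cong\Theta_t\quad(t\in I).$$

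By Step 2 above, $\mathrm{Hom}(\mathrm{id}\langle1\rangle,\Xi_t)$ is one-dimensional. The map $\Theta_t\to\mathrm{id}\{1\}$ in (2) is nonzero, since $T_t^{-1}$ is indecomposable. So $\mathfrak K$ takes the first triangle of (1) to the second triangle of (2), and $\mathfrak K(T_t)\cong T_t^{-1}$.

Put $\kappa(K)=D\circ\mathfrak K(K)\circ D$. This assignment is additive and multiplicative. It sends $\langle1\rangle$ to $\{-1\}$ and each element of $\mathbb B$ to itself. It therefore sends $\Xi_s$ to $C_s$ for all $s\in I_a$.

Define $I_x=\kappa(\Xi_x)\mathcal O$. Proposition 4.1.1 gives
$$C_{\underline s}\mathcal O\cong\bigoplus_xI_x^{\oplus m_{x,\underline s}},\qquad\text{where $q$ now stands for }\{-1\}.\tag{8}$$

Let $\mathcal D\subset D^b\mathrm{Coh}^{\mathfrak G}(\tilde{\mathcal N})$ be the subcategory on which $Z(G)$ acts trivially. It is generated by the $\mathcal O(\lambda)\langle m\rangle$ with $\lambda\in Q$. By (2) and (8), it is also generated by the $I_x\langle m\rangle$.

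By (2), the Hecke algebra acts on $K(\mathcal D)$, with $H_s=[T_s]$, $\underline H_s=[C_s]$ and $q=-v^{-1}$. We have $H_t[\mathcal O]=-q[\mathcal O]$ for $t\in I$. By (8), $[I_x]=\underline H_x[\mathcal O]$. This vanishes for $x\notin X$. For $x\in X$, the definition of $\underline H_x$ and its bar-invariance give
$$[I_x]\in[\nabla_x]+\sum_yq\mathbb Z[q]\,[\nabla_y],\qquad[I_x]\in[\Delta_x]+\sum_yq^{-1}\mathbb Z[q^{-1}]\,[\Delta_y].\tag{9}$$

### 4.3. The objects $I_x$ are simple

Write $\mathrm{RHom}_{\mathcal D}$ for the $G$-invariants in $\mathrm{RHom}$.

**4.3.1. Lemma.** *(a) $\mathrm{RHom}_{\mathcal D}(\Delta_x,\nabla_y)$ is $\mathbb C$ if $x=y$, and zero otherwise.*

*(b) Each $C_{\underline s}\mathcal O$ is filtered by objects $\nabla_y\{n\}$, and also by objects $\Delta_y\{n\}$.*

*Proof.* (a) For $x=1$, Lemma 2.1.1(b) reduces us to $R\Gamma(\tilde{\mathcal N},\mathcal O(\lambda))^G$ with $\lambda$ dominant. The weights of $\mathcal O(\lambda)\otimes\mathrm{Sym}\,T_{\mathcal B}$ are $\lambda$ plus sums of positive roots. By Bott's theorem only the weights $w\rho-\rho$ contribute. So the result is $\mathbb C$ for $\lambda=0$, and zero otherwise.

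For $x=sx'>x'$, the complex in question is $\mathrm{RHom}_{\mathcal D}(\Delta_{x'},T_s\nabla_y)$. Note that $(s,x')$ is of type (i) and $(s,x)$ is of type (ii). Consider the type of $(s,y)$.

- In type (i), $T_s\nabla_y=\nabla_{sy}$ and $sy\ne x'$.
- In type (iii), $T_s\nabla_y$ is a shift of $\nabla_y$, and $y\neq x'$.
- In type (ii), $y\ne x'$. By (2), $T_s\nabla_y$ agrees with $\nabla_{sy}$ modulo shifts of $\nabla_y$.

Induction gives zero in the first two cases and $\mathbb C^{\delta_{x',sy}}=\mathbb C^{\delta_{x,y}}$ in the third.

(b) In types (i) and (ii), the triangles (2) present $C_s\nabla_y$ as an extension of $\nabla_{sy}$ and $\nabla_y\{\mp1\}$. In type (iii), they present it both through cohomological shifts of $\nabla_y\langle-1\rangle$ and through cohomological shifts of $\nabla_y\langle1\rangle$. Since $\mathrm{RHom}_{\mathcal D}(\nabla_y,\nabla_y)=\mathbb C$, this forces $C_s\nabla_y=0$. The argument for $\Delta_y$ is the same. ∎

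**4.3.2. Proposition.** *We have $I_x=0$ for $x\notin X$. The $I_x\langle m\rangle$ with $x\in X$ are the simple objects in the finite length heart $\mathcal P$ of a bounded t-structure on $\mathcal D$. They are filtered by objects $\Delta_y\langle m'\rangle[n]$ with $n\ge0$. Moreover $\mathbb DI_x\cong I_{x^*}\cong\gamma_j^*I_x$.*

*Proof.* By the lemma and (8), the complexes
$$\mathrm{RHom}_{\mathcal D}(I_x,I_y),\qquad\mathrm{RHom}_{\mathcal D}(\Delta_x,I_y),\qquad\mathrm{RHom}_{\mathcal D}(I_x,\nabla_y)$$
are pure. They are therefore determined by their Euler characteristics. This shows that $I_x=0$ for $x\notin X$.

For $x,y\in X$, (9) shows that all three Euler characteristics lie in $\delta_{xy}+q\mathbb Z[q]$. So these complexes have no negative cohomology, and their $H^0$ is $\mathbb C^{\delta_{xy}}$ in degree zero. A generating family with this property of its mutual Homs is the family of simple objects of a bounded t-structure [BBD, 1.3.13–14]. We also get $\Delta_x\in\mathcal P^{\le0}$ and $\nabla_x\in\mathcal P^{\ge0}$.

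Take a reduced word $\underline s$ for $x$. The triangles (2) and the decomposition (8) give a map $\Delta_x\to C_{\underline s}\mathcal O\to I_x$. Its cone lies in the triangulated subcategory generated by the $I_y\langle m\rangle$ with $\ell(y)<\ell(x)$. The cone also lies in $\mathcal P^{\le0}$, so it is filtered by such $I_y\langle m\rangle[n]$ with $n\ge0$.

By induction, $\mathcal P^{\le0}$ consists exactly of the objects filtered by the $\Delta_y\langle m\rangle[n]$, $n\ge0$. Dually, $\mathcal P^{\ge0}$ consists of those filtered by the $\nabla_y\langle m\rangle[-n]$, $n\ge0$.

By Lemma 2.1.1(a), $\mathbb D$ and $\gamma_j^*$ preserve $\mathcal P$. Now $I_x$ is the only simple object receiving a nonzero map from $\Delta_x$, and the only one with a nonzero map to $\nabla_x$. The last assertion follows. ∎

### 4.4. Restriction of $I_x$ to a slice

Let $\mathbb O$ be the orbit of $e$, and $\mathfrak G_e$ the stabilizer of $e$ in $\mathfrak G$. For $F\in\mathcal D$, regard the restriction $F|_S$ to $\tilde S'$ as a complex of $A_S^0$-modules. Since $G\times S\to\mathfrak g$ is smooth, restriction is exact on equivariant $A^0$-modules. It kills $F$ exactly when $e$ is outside the support of $F$.

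Let $X_e$ be the set of $x\in X$ such that $I_x$ is supported in $\overline{\mathbb O}$. For $x\in X_e$ put
$$M_x=I_x|_S\{d\}.$$
Its cohomology has finite length, because $S\cap\overline{\mathbb O}=\{e\}$. By Proposition 4.3.2,
$$\gamma_j^*\mathbb DM_x\{2d\}\cong M_x.\tag{10}$$

**4.4.1. Lemma.** *(a) Each $M_x$ is a module, that is, it lies in cohomological degree zero.*

*(b) Let $F\in\mathcal D$ be supported in $\overline{\mathbb O}$. Then the composition factors of the $H^k_{\mathcal P}(F)$ are indexed by $X_e$, and*
$$H^{k+d}(F|_S)\cong H^k_{\mathcal P}(F)|_S[d].$$

*Proof.* (a) The fibers of $\tilde S'\to S$ have dimension at most $d$. So $\mathrm{RHom}_{\tilde S'}(\mathcal E,\mathcal O(\mu))$ lies in degrees $\le d$. The $T_w$ are right exact, so by Lemma 2.1.1(b) the same bound holds for $\Delta_y|_S$. By Proposition 4.3.2 it holds for $I_x|_S$. Thus $M_x$ lies in degrees $\le0$. By (4) and (10), it also lies in degrees $\ge0$.

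(b) Let $Z$ be the union of the supports of all the composition factors. Choose $e'$ in an orbit that is open in $Z$, with slice $S'$. Then $S'\cap Z=\{e'\}$. By (a) applied to $e'$, all the factors restrict to $S'$ in one and the same degree, and at least one restriction is nonzero. Hence $F|_{S'}\ne0$, so $e'\in\overline{\mathbb O}$. This shows that $Z\subset\overline{\mathbb O}$. The formula now follows from (a). ∎

**4.4.2. Proposition.** *Each nonzero $M_x$ is a simple $\mathfrak G_e$-equivariant $A_e^0$-module. In particular it is semisimple over $A_e^0$. Every simple $A_e^0$-module is a summand of some $M_x$.*

*Proof.* Let $N\in\mathcal D$ be an $A^0$-module supported in $\overline{\mathbb O}$. By the lemma, composition factors with support exactly $\overline{\mathbb O}$ occur in $H^k_{\mathcal P}(N[-d])$ only for $k=0$. Let $c(N)$ be their number. Then $N|_S$ has a filtration with $c(N)$ nonzero subquotients of the form $M_y\langle m\rangle$.

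The number $c(N)$ depends linearly on $[N]\in K(\mathcal D)$. It is nonnegative, and it vanishes exactly when $N|_S=0$.

Suppose $M_x\ne0$, and let $N$ be the cohomology module of $I_x$ in degree $d$. The other cohomology modules vanish on $S$, so $c(N)=1$. Choose a simple $\mathfrak G_e$-equivariant quotient $V$ of the fiber $N_e$. Let $N'$ be the kernel of the map from $N$ to the sections of the bundle on $\mathbb O$ induced by $V$. Then $(N/N')|_S=V\neq0$. Hence $c(N')=0$, and $N|_S=V$. This proves simplicity. Semisimplicity follows because the radical of $A_e^0$ is $\mathfrak G_e$-stable.

Finally, let $N$ be the quotient of $A^0$ by the ideal of $\overline{\mathbb O}$. Then $N|_S=A_e^0$, so every simple module occurs in some $M_y$. ∎

**4.4.3. Lemma.** *The graded space $R\Gamma(M_x)$ lies in degree zero.*

*Proof.* Let $\varepsilon\in A$ be the idempotent of the summand $\mathcal O\subset\mathcal E$. Then $R\Gamma(M_x)=\varepsilon M_x$. Also $\varepsilon A_e^0\varepsilon=\mathbb C$, since $\Gamma(\tilde{\mathcal N},\mathcal O)$ is the ring of functions on the nilpotent cone. By the proposition, $\varepsilon M_x$ is zero or an irreducible representation of $\mathfrak G_e$.

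The subgroup $\mathbb G_m\subset\tilde C$ is central in $\mathfrak G_e$ modulo the unipotent radical. So $\varepsilon M_x$ lies in a single degree $m$. Apply (4) with $P=\mathcal O$, together with (10). Since $\gamma_j$ commutes with $\mathbb G_m$, this space is isomorphic to its graded dual. If it is nonzero, then $m=0$. ∎

### 4.5. Conclusion of the proof

Declare the simple graded summands of the $M_x$, $x\in X_e$, to be normalized. By Proposition 4.4.2, every simple module has such a grading. Property (★2) is Lemma 4.4.3, and (★3) follows from (10).

To prove (★1), let $x,y\in X_e$. Choose $\underline s$ such that $I_x$ is a summand of $C_{\underline s}\mathcal O$, and let $\underline s'$ be the reversed word. By self-adjointness, $\mathrm{RHom}_{\tilde S'}(M_x,M_y)$ is a direct summand of
$$\mathrm{RHom}_{\tilde S'}(C_{\underline s}\mathcal O,\ I_y)\cong R\Gamma(\tilde S',\ C_{\underline s'}I_y).$$

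The object $C_{\underline s'}I_y$ is a summand of an object of the form (8). By the Krull–Schmidt theorem, it is a sum of objects $I_z\{n\}$. The kernels of the $C_s$ live over $\mathfrak g$, so these summands are supported in $\overline{\mathbb O}$. By Lemma 4.4.3, each $R\Gamma(\tilde S',I_z)=R\Gamma(M_z)\{-d\}$ is pure.

Therefore $\mathrm{RHom}_{\tilde S'}(M_x,M_y)$ is pure, which gives (★1). Purity of $\mathrm{Hom}$ also shows that no simple module receives two different normalized gradings. This proves Theorem 2.3.1. ∎

## Appendix A. Oppositions and cohomology of Springer fibers

**A.1. Proposition.** *The involution $\Upsilon\mathbb D$ acts trivially on $K_S/(v-1)$.*

*Proof.* It is an $R_C$-linear involution of a free $R_C$-module. Over $\mathbb Q$, its $(-1)$-eigenspace is projective. So it suffices to prove triviality after forgetting $C$.

The resulting group has a basis of projective objects, and these extend to vector bundles on $\tilde S$. The Chern character is injective on this group: by Riemann–Roch, it determines the pairings with the simple modules.

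Fix a regular $\lambda\in\mathfrak h$, and let $S_\lambda$ be the intersection of $S$ with the corresponding semisimple orbit. By [S], the map $\tilde S\to\mathfrak h$ is a topologically trivial fibration. Hence
$$H^*(\mathcal B_e)=H^*(\tilde S)=H^*(S_\lambda),$$
and the identifications of $S_\lambda$ with the fibers over the points $w\lambda$ give the Springer action.

Over the regular locus, $T_{w_0}$ is the deck transformation $w_0$. The map $\gamma_j$ covers $w_0$ on $\mathfrak h$, and $-g_j$ preserves $S_\lambda$. So for a vector bundle $P$ on $\tilde S$, the restriction of $\gamma_j^*\mathbb DP$ to $S_\lambda$ is $(-g_j)^*(P|_{S_\lambda})^*$. It remains to show that
$$\sum_ja_j(-g_j)^*=(-1)^i\quad\text{on }H^{2i}(S_\lambda).\tag{11}$$

*Distinguished $e$.* Let $\sigma$ be $(-1)^i$ times the left side of (11). On $S_\lambda$ we have $(-g_j)^*\mathcal O(\mu)\cong\mathcal O(-\mu)$. So $\sigma$ commutes with multiplication by the classes $c_1(\mathcal O(\mu))$. By (Υ), it acts on top cohomology by a sign $\eta$.

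By Kato's theorem [K, §3], $H_*(\mathcal B_e)$ is generated under these classes by its top degree part. Dually, a graded submodule of $H^*(\mathcal B_e)$ with zero top component is zero. Applying this to the image of $\sigma-\eta$ gives $\sigma=\eta$. On $H^0$ we find $\eta=\sum a_j=1$.

*General $e$.* The cohomology of $\mathcal B_e$ is even [DLP]. So $H_C^*(S_\lambda)$ surjects onto $H^*(S_\lambda)$, and by localization it injects into
$$H^*(BC)\otimes H^*(S_\lambda\cap\mathfrak l).$$
The variety $S_\lambda\cap\mathfrak l$ is a disjoint union of varieties of the same kind for the distinguished element $e\in[\mathfrak l,\mathfrak l]$. Each of them is preserved by $-g_j$, since $g_j$ lies in the Chevalley class of $\mathfrak l$ too. Thus (11) holds on the second factor. On $H^{2i}(BC)$ each $g_j$ acts by $(-1)^i$, because it inverts $C$. This proves (11). ∎
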